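\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\PG}{PG}
\newcommand{\Cent}{\mathbf{C}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\ZZ}{\mathbb Z}

\begin{document}
\title[Squarefree GRR/DRR detection: a short proof]{A short proof of the classification of GRR-detecting and DRR-detecting groups of squarefree order}
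\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Cayley graph, Cayley digraph, GRR, DRR, squarefree order, Fitting subgroup}

\begin{abstract}
Morris and Verret determined the groups $R$ of squarefree order for which a Cayley graph, or digraph, must be a regular representation once its connection set has trivial stabiliser in $\Aut(R)$. We give a shorter proof of their theorem. It needs no computer, and uses neither the classifications of the groups admitting a GRR or a DRR nor the O'Nan--Scott Theorem. One lemma on normal $p$-subgroups replaces their analysis of affine groups. As in their proof, a theorem of Liebeck, Praeger and Saxl is used once; here it is needed only for nonabelian groups whose order is a product of two odd primes.
\end{abstract}

\maketitle

\section{Introduction and background}

Groups and digraphs are assumed to be finite, and permutations act on the right. For a subset $S$ of a group $R$, the \emph{Cayley digraph} $\Cay(R,S)$ has the elements of $R$ as vertices and the pairs $(g,sg)$, with $g\in R$ and $s\in S$, as arcs. It is a \emph{Cayley graph} when $S=S^{-1}$. Right multiplication by $g\in R$ is an automorphism $\hat g$ of this digraph, and these automorphisms form a regular group $\hat R$. We allow $1\in S$, since putting a loop at every vertex does not change the automorphism group.

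\begin{definition}
We call $\Cay(R,S)$ a \emph{digraphical regular representation} (\emph{DRR}) if it has no automorphisms outside $\hat R$. A \emph{graphical regular representation} (\emph{GRR}) is a DRR with $S=S^{-1}$.
\end{definition}

We write $\Aut(R)_S$ for the setwise stabiliser of $S$ in $\Aut(R)$, and use $\N$ and $\Cent$ for normalisers and centralisers. The cyclic group of order $n$ is $\C_n$, and the dihedral group of order $2n$ is $\D_{2n}$.

\begin{theorem}[{\cite[Lemma 2.1]{Godsil1}}]\label{normaliser}
The normaliser of $\hat R$ in $\Aut(\Cay(R,S))$ is $\hat R\rtimes\Aut(R)_S$.
\end{theorem}

So a DRR has $\Aut(R)_S=1$. The following terms from~\cite{MMV} concern the converse.

\begin{definition}
A \emph{witness} on $R$ is a Cayley digraph $\Cay(R,S)$ that has $\Aut(R)_S=1$ but is not a DRR. The group $R$ is \emph{DRR-detecting} if it has no witness, and \emph{GRR-detecting} if it has no witness with $S=S^{-1}$.
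\end{definition}

By Theorem~\ref{normaliser}, a Cayley digraph is a witness exactly when $\hat R$ is a proper self-normalising subgroup of its automorphism group.

Godsil~\cite{Godsil1} showed that a $p$-group with no quotient $\C_p\wr\C_p$ is DRR-detecting. D.~Morris, J.~Morris and Verret~\cite{MMV} found witnesses on $\C_p\wr\C_p$ for odd $p$, and on all nilpotent groups that are not $p$-groups. Morris and Verret then proved the theorem that is our subject.

\begin{theorem}[\cite{MV}]\label{main}
Suppose that $|R|$ is squarefree.
\begin{enumerate}
\item When $|R|$ is prime, $R$ is DRR-detecting.
\item When $|R|=qr$ for primes $q>r$:
\begin{enumerate}
\item if $R$ is nonabelian, and $(q,r)=(31,5)$ or $q=2r+1\ge11$, then $R$ is not GRR-detecting;
\item if $R$ is abelian or $R\cong\C_7\rtimes\C_3$, then $R$ is GRR-detecting but not DRR-detecting;
\item in all other cases $R$ is DRR-detecting.
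\end{enumerate}
\item When $|R|$ has three or more prime factors, $R$ is not DRR-detecting. It is GRR-detecting if and only if it is abelian or is isomorphic to $\D_{30}$, $\C_q\times\D_6$ or $\C_q\times\D_{10}$ with $q$ prime.
\end{enumerate}
\end{theorem}

(The condition $q\equiv3\pmod4$ stated in~\cite{MV} follows from $q=2r+1\ge11$.) We call the nonabelian groups listed in (3) \emph{special}.

We keep the overall plan of~\cite{MV}: most witnesses are generalised wreath products, and witnesses are excluded by studying a group of automorphisms in which $\hat R$ is maximal. The proof is simpler in three ways.
\begin{itemize}
\item Every soluble overgroup is handled by applying Lemma~\ref{pgroup} inside its Fitting subgroup, and a transfer argument shows that any other overgroup is simple and forces $|R|$ to be odd. This replaces the longest proof in~\cite{MV}, which uses~\cite{LiZhang} and then treats the possible cores and affine modules separately.
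\item Witnesses are constructed directly. We do not need the existence theorems for GRRs~\cite{Godsil2} and DRRs~\cite{Babai}, the direct product theorem of~\cite{MMV}, or the automorphism groups determined in~\cite{PX}.
\item No computer is used. The groups $\D_6$, $\D_{10}$ and $\D_{30}$ fall under the general argument, and $\C_7\rtimes\C_3$ is settled in the Fano plane.
\end{itemize}
The one deep result that remains is Theorem~\ref{LPS}, which depends on the classification of finite simple groups. It is a special case of a result also used in~\cite{MV}. Everything else that we quote is standard group theory.

Section~\ref{sec:wreath} contains two lemmas on generalised wreath products. Section~\ref{sec:generic} gives witnesses on most groups of squarefree order, and Section~\ref{sec:exceptional} treats the rest.

\section{Generalised wreath products}\label{sec:wreath}

We need generalised wreath products only over normal subgroups, so our definition is narrower than the one in~\cite{MV}.

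\begin{definition}
Let $1<K\le H<R$ with $K\trianglelefteq R$. Then $\Cay(R,S)$ is a \emph{generalised wreath product for $(K,H)$} if $S\setminus H$ is a union of cosets of $K$.
\end{definition}

The first lemma is well known; see for instance~\cite[Section 2]{MV}.

\begin{lemma}\label{notDRR}
No generalised wreath product is a DRR.
\end{lemma}
\begin{proof}
Take $1\ne k\in K$, and consider the permutation that sends each $h\in H$ to $hk$ and fixes $R\setminus H$ pointwise. If both or neither of $u,v$ lie in $H$, it leaves $vu^{-1}$ unchanged. Otherwise $vu^{-1}\notin H$, and it leaves the coset $Kvu^{-1}$ unchanged. It is therefore a nontrivial automorphism with a fixed vertex.
\end{proof}

The second lemma is our main tool. Comparing the point stabilisers of a normal $p$-subgroup is a familiar way to find wreath products (compare~\cite{DW,MV}). Part (1) allows us to treat the smallest prime without knowing anything about $V$ as a module.

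\begin{lemma}\label{pgroup}
Let $|R|$ be squarefree, and let $V$ be a $p$-subgroup of $\Aut(\Cay(R,S))$ that is normalised by $\hat R$ and not contained in $\hat R$. Then the orbits of $V$ are the right cosets of a subgroup $K\le R$ of order $p$, and the following hold.
\begin{enumerate}
\item If $p$ is the smallest prime dividing $|R|$, then conjugation by $K$ preserves $S$.
\item If $K\trianglelefteq R$, then $\Cay(R,S)$ is a generalised wreath product for $(K,H)$, for some $H$.
\end{enumerate}
\end{lemma}
\begin{proof}
The orbits of $V$ are permuted by $\hat R$, so they are the right cosets of a subgroup $K$. Its order is a nontrivial power of $p$, hence is $p$. If $K\trianglelefteq R$, replace $V$ by $V\hat K$, which satisfies the same hypotheses and has the same orbits.

Each vertex stabiliser $V_g$ has index $p$ in $V$, so is normal in $V$. As $V_g=V_1^{\hat g}$, it follows that
\[
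H=\{g\in R: V_g=V_1\}
\]
is a subgroup containing $K$. If $g\notin H$, then $V=V_gV_1$, so
\begin{equation}\label{trans}\tag{$\star$}
\text{$V_1$ is transitive on $Kg$ for every $g\in R\setminus H$.}
\end{equation}

(1) Let $k\in K$ and $s\in S$. It suffices to find $v\in V$ sending the arc $(1,s)$ to $(k,ks)$, for then $ksk^{-1}\in S$. Choose $v\in V$ with $1^v=k$. If $s\notin H$, then by~\eqref{trans} we can multiply $v$ on the left by an element of $V_1$ to arrange that $s^v=ks$. If $s\in H$, then $\hat s$ acts by conjugation on $V/V_1\cong\C_p$, and it acts trivially because $\gcd(|R|,p-1)=1$. Thus $\hat sv\in V_1v\hat s$, and $s^v=1^{\hat sv}=1^{v\hat s}=ks$.

(2) Since $V_1$ preserves $S$, the set $S\setminus H$ is a union of cosets of $K$ by~\eqref{trans}. Also $V>\hat K$, so $V_1\ne1$. As $V_1$ fixes $H$ pointwise, $H<R$.
\end{proof}

\section{Groups of squarefree order: the generic case}\label{sec:generic}

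From now on $|R|$ is squarefree, so every normal subgroup of $R$ is a Hall subgroup and is characteristic. By H\"older's theorem~\cite{Holder}, we can write
\[
R=Z\times(Y\rtimes X),\qquad Z=\langle z\rangle,\quad Y=\langle y\rangle,\quad X=\langle x\rangle,
\]
where $Y\rtimes X$ has trivial centre. We keep this notation, and let $C$ be the cyclic group $Z\times Y$. The group $X$ acts faithfully on $Y$, and $\Cent_Y(x)=1$. Hence $\Cent_R(Y)=C$, the order of $Y$ is odd, and $x$ inverts $Y$ if $|x|=2$.

\begin{lemma}\label{auts}
Every $\alpha\in\Aut(R)$ satisfies $x^\alpha\in xY$, and preserves each subgroup of $C$ and each coset of $C$.
\end{lemma}
\begin{proof}
The subgroups of $C$ are normal in $R$, and so is $YX$, so $\alpha$ preserves them. If $y^x=y^j$, then $(y^\alpha)^{x^\alpha}=(y^\alpha)^j$, so $x^\alpha$ and $x$ act in the same way on $Y$. Hence $x^\alpha\in xC\cap YX=xY$. Finally, $xC$ generates $R/C$.
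\end{proof}

\begin{proposition}\label{digraphs}
If $|C|$ is composite, then $R$ is not DRR-detecting.
\end{proposition}
\begin{proof}
Write $C=K\times L$ with $K=\langle k\rangle$ and $L=\langle l\rangle$ nontrivial. The set $S=\{k,x\}\cup lK$ gives a generalised wreath product for $(K,KX)$. An element of $\Aut(R)_S$ preserves $K$, $L$ and $C$. It therefore fixes $k$ and $x$ and preserves $lK\cap L=\{l\}$, so it is trivial. Now apply Lemma~\ref{notDRR}.
\end{proof}

For graphs we use the pattern $\{0,1,3\}$, which also appears in~\cite[Section 3]{MV}.

\begin{lemma}\label{013}
For $n\ge7$, the only map $i\mapsto\pm i+d$ of $\ZZ_n$ that preserves $\{0,1,3\}$ is the identity.
\end{lemma}
\begin{proof}
These maps are isometries of the $n$-cycle. The three distances between $0$, $1$ and $3$ are distinct, so each of these points is fixed.
\end{proof}

\begin{theorem}\label{graphs}
Suppose that $|R|$ has at least three prime factors and that $R$ is neither abelian nor special. Then $R$ is not GRR-detecting.
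\end{theorem}
\begin{proof}
In each case we give $K$, $H$ and $T$ such that $S=T\cup T^{-1}$ defines a generalised wreath product for $(K,H)$. By Lemma~\ref{notDRR}, it remains to show that any $\alpha\in\Aut(R)_S$ is trivial. We use Lemma~\ref{auts} throughout. Note that if $|Y|$ divides $15$, then $\Aut(Y)$ is a $2$-group, so $|X|=2$ and $YX$ is dihedral.

\medskip
\noindent\textbf{Case 1: $Z=1$.}
As $R\not\cong\D_{30}$, we can write $C=Y=K\times L$, where $K=\langle k\rangle$ has prime order at least $7$ and $L=\langle l\rangle$. If $L\ne1$, let $w=x$. If $L=1$, then $|X|$ is composite, and we let $w\in X$ have prime order. Either way $H=K\langle w\rangle$ is a proper subgroup. Put
\[
T=\{k,\,w,\,wk,\,wk^3\}\cup(wlK\setminus H).
\]
If $|w|=2$, then $wC$ consists of involutions, and otherwise $w^{-1}C\ne wC$. So $S\cap wC=T\cap wC$, and $wK$ is the only coset of $K$ in $wC$ that contains exactly three elements of $S$. Hence $w^\alpha\in wK$. Also $k^\alpha\in S\cap C=\{k^{\pm1}\}$. By Lemma~\ref{013}, $\alpha$ fixes $k$ and $w$.

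If $L\ne1$, then $\alpha$ must preserve $wlK$, so it preserves $lK\cap L=\{l\}$. If $L=1$, then $\alpha$ preserves $\Cent_R(w)\cap xC=X\cap xC=\{x\}$. In both cases $\alpha=1$.

\medskip
\noindent\textbf{Case 2: $Z\ne1$ and $|Y|\ge7$.}
Take $K=Z$, $H=C$ and
\[
T=\{yz\}\cup xZ\cup xyZ\cup xy^3Z.
\]
Since $S\cap C=\{(yz)^{\pm1}\}$, the map $\alpha$ centralises or inverts $C$. Again $S\cap xC=T\cap xC$, because the three cosets are inverse-closed when $|x|=2$. As $x^\alpha\in xY$, Lemma~\ref{013} shows that $\alpha$ fixes $x$ and $y$. So it does not invert $C$, and $\alpha=1$.

\medskip
\noindent\textbf{Case 3: $Z\ne1$ and $|Y|\in\{3,5\}$.}
Here $|x|=2$, and $|Z|$ is composite because $R$ is not special. Take $1<K<Z$, $H=C$ and
\[
T=\{yz\}\cup xK\cup xyzK.
\]
As before, $\alpha$ centralises or inverts $C$. It fixes $x$, since $S\cap xY=\{x\}$. Since $xyz\in S$ and $xy^{-1}z^{-1}\notin S$, it does not invert $C$, and $\alpha=1$.
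\end{proof}

\section{Groups of squarefree order: the exceptional cases}\label{sec:exceptional}

We will use four classical facts.
\begin{itemize}
\item (Burnside) If a Sylow $p$-subgroup is central in its normaliser, then the group has a normal $p$-complement~\cite[Theorem 7.4.3]{Gorenstein}.
\item (Fitting) The Fitting subgroup of a soluble group contains its own centraliser~\cite[Theorem 6.1.3]{Gorenstein}.
\item A fixed-point-free automorphism of a group preserves exactly one Sylow $p$-subgroup for each prime $p$~\cite[Theorem 10.1.2]{Gorenstein}.
\item (Schur) A primitive group of composite degree $n$ that contains an $n$-cycle is $2$-transitive~\cite[Theorem 25.3]{Wielandt}.
\end{itemize}

\begin{proposition}\label{abelian}
If $|R|$ is prime, then $R$ is DRR-detecting. If $R$ is abelian of composite order, then it is GRR-detecting.
\end{proposition}
\begin{proof}
If $|R|=p$, then $\hat R$ is a Sylow subgroup of $A=\Aut(\Cay(R,S))$. If it is self-normalising, then $A$ has a normal $p$-complement. The orbits of this complement have a common length that divides $p$ and is coprime to $p$, so $A=\hat R$. In the second case, inversion is a nontrivial automorphism preserving every inverse-closed set.
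\end{proof}

We are left with the special groups and the nonabelian groups of order $qr$, where $q>r$ always denote primes. In all of these groups, $|X|$ is the smallest prime dividing $|R|$.

\subsection{The case of a generalised wreath product}

The two results here adapt~\cite[Section 4.1]{MV}, in a form that has fewer cases and includes $\D_{30}$. The property of a special group that matters is that its quotient by either subgroup of prime order in $C$ is cyclic, $\D_6$ or $\D_{10}$.

\begin{lemma}\label{reflect}
Let $D$ be $\D_6$, $\D_{10}$ or $\C_{2p}$ with $p$ an odd prime. Each inverse-closed subset $T$ of $D$ is preserved by an automorphism that inverts the subgroup of index $2$.
\end{lemma}
\begin{proof}
For $\C_{2p}$, use inversion. Otherwise $D=\langle a\rangle\rtimes\langle b\rangle$ with $|a|=n\in\{3,5\}$, and for each $d$ there is an automorphism $a^i\mapsto a^{-i}$, $ba^i\mapsto ba^{d-i}$. Either $\{i\in\ZZ_n:ba^i\in T\}$ or its complement has at most two elements. If that set is $\{i,j\}$, possibly with $i=j$, take $d=i+j$. If it is empty, take any $d$.
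\end{proof}

\begin{proposition}\label{wreath}
Let $R$ be nonabelian of order $qr$, or let $R$ be special and $S=S^{-1}$. If $\Cay(R,S)$ is a generalised wreath product for $(K,H)$, where $K\le C$ has prime order, then $\Aut(R)_S\ne1$.
\end{proposition}
\begin{proof}
If $|R|=qr$, then $K=H=C$. Conjugation by $y$ centralises $C$ and preserves its cosets, so it preserves $S$.

Let $R$ be special, and write $C=K\times L$. Enlarging $H$ keeps the hypothesis, so we may assume that $H$ is maximal in $R$. Then $H$ is either a complement to $L$ or equal to $C$.

If $H$ is a complement to $L$, Lemma~\ref{reflect} gives $\beta\in\Aut(H)$ inverting $K$ and preserving $S\cap H$. As $h^\beta\in hK$ for all $h\in H$, and $K$ centralises $L$, we can extend $\beta$ to an automorphism of $R$ that centralises $L$. The extension preserves every coset of $K$, and hence preserves $S$.

If $H=C$, Lemma~\ref{reflect} gives $\beta\in\Aut(R/K)$ inverting $C/K$ and preserving the image of $S\setminus C$. Choose an involution $x'$ in the coset $(xK)^\beta$. It acts on $C$ as $x$ does, so some automorphism of $R$ inverts $C$ and sends $x$ to $x'$. This automorphism preserves $S\cap C$. It induces $\beta$ on $R/K$, so it also preserves $S\setminus C$.
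\end{proof}

\subsection{Reduction to simple groups}

The next lemma is a variant of the standard argument that a group with an abelian maximal subgroup is soluble~\cite{Herstein}.

\begin{lemma}\label{soluble}
Let $R$ be a maximal subgroup of $G$, with $|R|$ squarefree. If $G$ has a normal subgroup $M\nleq R$ such that $M\cap R$ is abelian, then $G$ is soluble.
\end{lemma}
\begin{proof}
The core $N$ of $R$ is soluble, and $MN\cap R=(M\cap R)N$. Passing to $G/N$, we may thus assume that $N=1$, and then that $M$ is a minimal normal subgroup. If $R=1$, then $|G|$ is prime. Otherwise $R$ has a normal subgroup $P$ of prime order $p$, which we choose inside $M\cap R$ if $M\cap R\ne1$. By maximality $\N_G(P)=R$. So $P$ is a Sylow subgroup of its normaliser, and hence of $G$.

If $M\cap R\ne1$, then $\N_M(P)=M\cap R$ is abelian, so $M$ has a normal $p$-complement. By minimality this complement is trivial, and $M=P\le R$, a contradiction. So $M\cap R=1$, and $P$ acts fixed-point-freely on $M$. Fix a prime dividing $|M|$, and let $U$ be the unique $P$-invariant Sylow subgroup of $M$ for that prime. By uniqueness $R$ normalises $U$. Hence $G=UR$, which is soluble.
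\end{proof}

\begin{theorem}\label{reduction}
Let $R$ be nonabelian of order $qr$, or let $R$ be special and $S=S^{-1}$. Suppose that $\Cay(R,S)$ is a witness, and choose $G\le\Aut(\Cay(R,S))$ containing $\hat R$ as a maximal subgroup. Then $|R|$ is odd and $G$ is a nonabelian simple group. In particular, special groups are GRR-detecting.
\end{theorem}
\begin{proof}
Suppose that $G$ is soluble, with Fitting subgroup $F$. If $F\le\hat R$, then $F$ is cyclic and $G/F$ embeds in the abelian group $\Aut(F)$. This makes $\hat R$ normal in $G$, whereas it is self-normalising. So some Sylow $p$-subgroup $V$ of $F$ is not contained in $\hat R$. Let $K$ be as in Lemma~\ref{pgroup}. If $p=|X|$, then $K$ is not central in $R$, and Lemma~\ref{pgroup}(1) gives $\Aut(R)_S\ne1$. Otherwise $K\le C$, and Lemma~\ref{pgroup}(2) and Proposition~\ref{wreath} give $\Aut(R)_S\ne1$. Both are contradictions, so $G$ is insoluble.

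If $|R|$ is even, then $\hat x$ is a product of $|C|$ transpositions, so it is an odd permutation. The even permutations in $G$ then form a normal subgroup $M$ with $M\cap\hat R=\hat C$ and $|M|=|G|/2>|C|$. This contradicts Lemma~\ref{soluble}. So $|R|=qr$ is odd.

Finally, suppose that $M$ is a proper nontrivial normal subgroup of $G$. If $M\nleq\hat R$, then $G=M\hat R$, so $M\cap\hat R$ is a proper subgroup of $\hat R$ and is abelian. This contradicts Lemma~\ref{soluble}. If $M\le\hat R$, then $\hat R/M$ is an abelian maximal subgroup of $G/M$. Lemma~\ref{soluble}, with the whole group as the normal subgroup, shows that $G/M$ is soluble. Then so is $G$, a contradiction.
\end{proof}

\subsection{Main results for groups of order $qr$}

In Theorem~\ref{reduction}, the group $G$ acts primitively on the cosets of $\hat R$, and the vertex stabiliser $G_1$ is regular in that action. Following~\cite{MV}, we appeal to the list of regular subgroups of almost simple primitive groups due to Liebeck, Praeger and Saxl. We need only this part of it.

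\begin{theorem}[{\cite[Theorem 1.1 and Tables 16.1--16.3]{LPS}}]\label{LPS}
Let $G$ be a nonabelian simple primitive group with a regular subgroup. If a point stabiliser has order $qr$ for odd primes $q>r$, then either $q=2r+1\ge11$, or $(G,q,r)$ is one of
\[
(\PSL(3,2),7,3),\qquad(\PSL(3,3),13,3),\qquad(\PSL(5,2),31,5).
\]
\end{theorem}

The relevant rows of the tables are also extracted in~\cite[Section 4.2]{MV}. Those for $\Alt(q)$ (where $q\ne7$), $\PSL(2,q)$ and $\M_{23}$ have $q=2r+1$, and $\PSL(2,7)\cong\PSL(3,2)$. Rows that require outer automorphisms, such as those for $\PSL(3,4)$ and $\PSU(3,8)$, do not apply to a simple group.

\begin{corollary}\label{detecting}
A nonabelian group of order $qr$ is DRR-detecting unless $q=2r+1\ge7$ or $(q,r)=(31,5)$.
\end{corollary}
\begin{proof}
By Theorems~\ref{reduction} and~\ref{LPS}, we need only exclude a witness with $|R|=39$ and $G\cong\PSL(3,3)$. Here $|G_1|=144$. The maximal subgroups of $G$ are the stabilisers of points and lines of $\PG(2,3)$ and groups of orders $39$ and $24$~\cite{Atlas}. So, up to duality, $G_1$ has index $3$ in the stabiliser $\C_3^2\rtimes\GL(2,3)$ of a point. This stabiliser has only one normal subgroup of index $3$ or $6$, so it has only one transitive action of degree $3$. That is its action on the three ways of dividing the four lines through the point into two pairs. The vertices are thus partitioned into blocks $B_a$, where $B_a$ consists of the three pairings at the point $a$.

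For $a\ne b$, a nontrivial elation with centre $a$ and axis $ab$ fixes every line through $a$ and cycles three of the lines through $b$. It therefore fixes $B_a$ pointwise and is transitive on $B_b$. The same holds with $a$ and $b$ exchanged, so if one arc goes from $B_a$ to $B_b$, then all possible arcs do. The blocks are the right cosets of a subgroup $K\le R$ of order $3$. Hence $(k,ks)$ is an arc for all $k\in K$ and $s\in S\setminus K$. It follows that conjugation by $K$ preserves $S$, a contradiction.
\end{proof}

\begin{proposition}\label{21}
The nonabelian group $R$ of order $21$ is GRR-detecting but not DRR-detecting.
\end{proposition}
\begin{proof}
The group $G=\PSL(3,2)$ is transitive on the $21$ flags $(a,\ell)$ of the Fano plane, and the stabiliser of a flag is a Sylow $2$-subgroup. The normaliser of a Sylow $7$-subgroup is self-normalising and isomorphic to $R$, and it is regular on flags.

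Draw an arc from $(a,\ell)$ to $(b,m)$ whenever $b\in\ell$. Two flags have the same out-neighbours exactly when they share a line, and the same in-neighbours exactly when they share a point. So every automorphism comes from a collineation. The automorphism group is thus $G$, and this digraph is a witness.

Now suppose that a graph $\Gamma=\Cay(R,S)$ is a witness, with $1\notin S$. By Theorems~\ref{reduction} and~\ref{LPS}, we may take $\Gamma$ to be a $G$-invariant graph on the flags, with $\hat R<G$. There are four $G$-orbits on unordered pairs of flags: the set $\mathcal P$ of pairs sharing a point, the set $\mathcal L$ of pairs sharing a line, the set $\mathcal O$ of pairs in which neither point is on the other line, and the rest. Taking the complement if necessary, assume that $\Gamma$ omits the last orbit.

A duality exchanges $\mathcal P$ and $\mathcal L$ and preserves $\mathcal O$. So if $\Gamma$ contains both or neither of $\mathcal P$ and $\mathcal L$, then it admits $\Aut(G)\cong\PGL(2,7)$. Otherwise, up to duality, its edge set is $\mathcal L$ or $\mathcal L\cup\mathcal O$. If it is $\mathcal L$, then $S\cup\{1\}$ is a subgroup of order $3$, and conjugation by this subgroup preserves $S$. If it is $\mathcal L\cup\mathcal O$, then $(a,\ell)\mapsto\ell\setminus\{a\}$ identifies $\Gamma$ with the line graph of $\K_7$, so $\Gamma$ admits $\Sym(7)$. In both $\PGL(2,7)$ and $\Sym(7)$, the normaliser of $\hat R$ has order $42$. In no case is $\Gamma$ a witness.
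\end{proof}

The last witnesses come from the same primitive actions as those that~\cite{MV} takes from Praeger and Xu~\cite{PX}. For the infinite family of actions, a pigeonhole argument saves us from finding any automorphism group.

\begin{proposition}\label{primitive}
Let $R$ be nonabelian of order $qr$. If $(q,r)=(31,5)$ or $q=2r+1\ge11$, then $R$ is not GRR-detecting.
\end{proposition}
\begin{proof}
Let $(q,r)=(31,5)$. Join two of the $155$ lines of $\PG(4,2)$ when they meet. Lines that meet pairwise are concurrent or coplanar, so the cliques of size $15$ are the sets of all lines through a point. The automorphism group of this graph is therefore $\PSL(5,2)$. The normaliser of a Sylow $31$-subgroup is self-normalising and isomorphic to $R$. Its nontrivial elements have order $5$ or $31$ and fix at most one point. They fix no line, since a line has three points. So this subgroup is regular on lines, and the graph is a witness.

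Now let $q=2r+1\ge11$, so that $r\ge5$ and $4\mid q+1$. Put $G=\PSL(2,q)$ and $G^*=\PGL(2,q)$. We use the following standard facts (see~\cite[II.8]{Huppert}). For each sign, $G^*$ has a dihedral subgroup $\langle c,u\rangle$ with $|c|=q\pm1$ and $|u|=2$, which meets $G$ in $\langle c^2,u\rangle$ and is the normaliser of every nontrivial subgroup of $\langle c\rangle$. Also, $G$ acts primitively by conjugation on its set $\Omega$ of $qr$ involutions, with stabilisers of order $q+1$.

A Borel subgroup of $G$ is isomorphic to $R$ and has order coprime to $q+1$, so it is regular on $\Omega$. Identify $\Omega$ with $R$ so that this subgroup is $\hat R$. Its normaliser in $G^*$ has order $2qr$, so $G^*=G\langle\sigma\rangle$ for an involution $\sigma\in\Aut(R)$. The group $\Aut(R)\cong\AGL(1,q)$ has $q$ involutions, and the inner automorphisms form a subgroup of index $2$.

\medskip
\noindent\textbf{Claim 1:} \emph{If a $G$-invariant graph $\Cay(R,S)$ is neither complete nor edgeless, then $|\Aut(R)_S|\le2$.}

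Otherwise conjugation by some $g\in R$ of prime order preserves $S$, so left multiplication by $g$ is an automorphism of the graph. Take $h\in R$ of the other prime order. Then $w\mapsto gwh$ is an automorphism, and it is a $qr$-cycle because $R=\langle g\rangle\langle h\rangle$. By Schur's theorem the automorphism group is $2$-transitive, a contradiction.

\medskip
\noindent\textbf{Claim 2:} \emph{The group $G^*$ has at least $r$ orbits on $2$-subsets of $\Omega$, and one of them is not a single $G$-orbit.}

The conjugacy class of $uv$ in $G^*$ is an invariant of the orbit of $\{u,v\}$. The dihedral subgroups of $G$ above have orders $2r$ and $2(r+1)$, and each of their nontrivial rotations is such a product $uv$. Two of these rotations are conjugate only if they are equal or mutually inverse. This gives $(r-1)/2+(r+1)/2=r$ classes.

Now take $\langle c,u\rangle$ with $|c|=q+1$. An element of $G^*$ preserving $\{u,uc^4\}$ normalises $\langle c^4\rangle$, so it is $c^j$ or $uc^j$ for some $j$. It sends $u$ to $uc^{2j}$, so $2j\equiv0$ or $4\pmod{q+1}$. Hence $j$ is even and the element lies in $G$. The $G$-orbit $E$ of $\{u,uc^4\}$ is thus only half of its $G^*$-orbit, which proves the claim.

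\medskip
Consider the graphs on $\Omega$ with edge set $E\cup F$, where $F$ is a union of $G^*$-orbits disjoint from $E$. There are at least $2^{r-1}>q$ of them. Each admits $G$, so is a Cayley graph on $R$ that is not a GRR, and none admits $\sigma$. Suppose that none is a witness. By Claim 1, each then admits an involution of $\Aut(R)$, so two of them admit the same involution $\tau\ne\sigma$. The symmetric difference of their edge sets is nonempty, is disjoint from $E$, and is preserved by $G$, $\sigma$ and $\tau$. This contradicts Claim 1.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Propositions~\ref{digraphs} and~\ref{abelian} cover all abelian groups. For nonabelian groups, parts (2a), (2b) and (2c) follow from Proposition~\ref{primitive}, Proposition~\ref{21} and Corollary~\ref{detecting}, respectively. In part (3), a special group is GRR-detecting by Theorem~\ref{reduction} and is not DRR-detecting by Proposition~\ref{digraphs}. By Theorem~\ref{graphs}, every other nonabelian group has neither property.
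\end{proof}

\end{document}
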